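\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}{Example}
\newtheorem{problem}{Problem}
\newenvironment{remark}{\par\medskip\noindent{\bf Remark.\ }}{\par\smallskip}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\N}{\mathbb N}
\newcommand{\Ext}{{\textstyle\bigwedge}}

\title{Bollob\'as systems with prescribed sizes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pairs $(A_i,B_i)$ of disjoint finite sets form a skew Bollob\'as system if
$A_i\cap B_j\ne\emptyset$ whenever $i<j$. We prove that given pairs of numbers
$(a_i,b_i)$ are, in some order, the sizes in such a system if and only if
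$$
\sum_{i}\binom{a+b-a_i-b_i}{a-a_i}\le\binom{a+b}{a}\qquad\mbox{for all }a,b\ge0 .
$$
The same criterion holds for subspaces and for $d$-partitions. It implies the
inequalities of Heged\"us--Frankl and of Yue, and it gives the optimal bound for
every other choice of weights. We also show that the maximum weight of a
Bollob\'as system of $d$-partitions having at most $n$ elements each, on a ground
set of arbitrary size, is the largest coefficient of a Gaussian polynomial.
\end{abstract}
\footnotetext{Keywords. Set-pair system, prefix code, exterior algebra, Young's lattice.

2020 Mathematics Subject Classification: 05D05, 15A75, 06A07}

\section{Introduction}

We write $[n]=\{1,\ldots,n\}$ and $\N=\{0,1,2,\ldots\}$, and we put $\binom rs=0$
unless $0\le s\le r$. Our subject is the possible sizes of the sets in the
following two kinds of systems.

\begin{definition}
Let $\cP=\{(A_i,B_i)\}_{1\le i\le m}$ be a sequence of pairs of finite sets with
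$A_i\cap B_i=\emptyset$. It is a {\em skew Bollob\'as system} if
$A_i\cap B_j\ne\emptyset$ for $i<j$, and a {\em Bollob\'as system} if this holds
for all $i\ne j$. With $a_i=|A_i|$ and $b_i=|B_i|$, its {\em weight} is
$$
w(\cP)=\sum_{i=1}^m\frac1{\binom{a_i+b_i}{a_i}} .
$$
\end{definition}

Bollob\'as \cite{B} proved that $w(\cP)\le1$ for Bollob\'as systems. For skew
systems with $a_i=a$ and $b_i=b$ one still has $m\le\binom{a+b}a$, by the work of
Lov\'asz \cite{L}, Frankl \cite{Fr} and Kalai \cite{Kal}. Scott and Wilmer
\cite{SW} obtained $w(\cP)\le1$ for skew systems in which the $a_i$ increase and
the $b_i$ decrease. The general skew case was treated by Heged\"us and Frankl.

\begin{thm}[\cite{HF}]\label{HF}
A skew Bollob\'as system of subsets of $[n]$ has weight at most $n+1$.
\end{thm}

Yue \cite{Y1} sharpened this to
\begin{equation}\label{Yue}
\sum_{i=1}^m\frac1{(a_i+b_i+1)\binom{a_i+b_i}{a_i}}\le1 ,
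\end{equation}
and Wu, Li, Lu and Feng \cite{WLLF} carried (\ref{Yue}) over to real subspaces and
to $t$-systems; see also \cite{LFW}. Skew systems also satisfy Tuza's inequality
\cite{T}
\begin{equation}\label{Tuza}
\sum_{i=1}^m x^{a_i}(1-x)^{b_i}\le1\qquad(0\le x\le1).
\end{equation}
All these conditions are necessary only. To find one that is sufficient as well,
we start from a construction.

\begin{example}\label{code}
A {\em prefix code} is a list of words none of which is an initial segment of
another. Take a prefix code over the alphabet $\{1,2\}$ in lexicographic order, and
let $A_i$ and $B_i$ be the sets of positions of the letters $1$ and $2$ in the
$i$-th word. For $i<j$, the first position where the $i$-th and $j$-th words differ
lies in $A_i\cap B_j$. So we obtain a skew Bollob\'as system.
\end{example}

Our first theorem says that, as far as sizes are concerned, there are no other
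examples.

\begin{thm}\label{main}
For $(a_1,b_1),\ldots,(a_m,b_m)\in\N^2$ the following are equivalent.
\begin{itemize}
\item[(i)] After a suitable renumbering, there is a skew Bollob\'as system with
$|A_i|=a_i$ and $|B_i|=b_i$ for all $i$.
\item[(ii)] For all $a,b\in\N$,
\begin{equation}\label{K}
\sum_{i=1}^m\binom{a+b-a_i-b_i}{a-a_i}\le\binom{a+b}{a}.
\end{equation}
\item[(iii)] Inequality (\ref{K}) holds for $(a,b)=(a_j,b_j)$, $1\le j\le m$.
\item[(iv)] There is a prefix code whose $i$-th word consists of $a_i$ letters $1$
and $b_i$ letters $2$.
\end{itemize}
\end{thm}

In Example \ref{code} we have $A_i\cup B_i=[a_i+b_i]$. Hence prescribing the ground
set $[n]$ adds only the obvious conditions $a_i+b_i\le n$.

Inequality (\ref{Yue}), and with it Theorem \ref{HF}, is an average of $n+1$ of the
inequalities (\ref{K}), and (\ref{Tuza}) is another such average (see Section 3).
Information is lost in averaging. For instance, the list
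$(1,1),(1,1),(2,2),(2,2),(2,2)$ satisfies (\ref{Yue}), (\ref{Tuza}) and
$m\le\binom42$, but it violates (\ref{K}) for $a=b=2$.

Theorem \ref{main} solves the extremal problem for arbitrary weights.

\begin{cor}\label{weights}
Let $f:\N^2\to[0,\infty)$ have finite support. Put $F(r,s)=0$ for large $r+s$, and
$$
F(r,s)=\max\{f(r,s),\;F(r+1,s)+F(r,s+1)\}
$$
otherwise. Then the maximum of $\sum_if(a_i,b_i)$ over all skew Bollob\'as systems
is $F(0,0)$. In particular, if $a,b\ge1$, then the maximum weight of a skew
Bollob\'as system with $|A_i|\le a$ and $|B_i|\le b$ is exactly
\begin{equation}\label{box}
\sum_{j=0}^{b-1}\frac a{a+j}+\sum_{j=0}^{a-1}\frac b{b+j}.
\end{equation}
\end{cor}

For $a=b$ the value (\ref{box}) is $2a\ln2+O(1)$, while (\ref{Yue}) gives $2a+1$.

Passing to subspaces, or to the $t$-systems of F\"uredi \cite{Fu}, produces no new
lists of sizes.

\begin{thm}\label{spaces}
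Let $t,a_i,b_i\in\N$, and let $U_i,V_i$ $(1\le i\le m)$ be subspaces of a
finite-dimensional vector space over any field, with $\dim U_i=a_i+t$ and
$\dim V_i=b_i+t$. Suppose that $\dim(U_i\cap V_i)\le t$ for all $i$ and
$\dim(U_i\cap V_j)>t$ for $i<j$. Then (\ref{K}) holds for all $a,b\in\N$.
\end{thm}

Conversely, every list satisfying (\ref{K}) occurs here in some order: add $t$
common elements to all sets of Example \ref{code} and take coordinate subspaces.

Heged\"us and Frankl also considered {\em $d$-partitions}, that is, tuples
$A=(A^{(1)},\ldots,A^{(d)})$ of pairwise disjoint finite sets. The {\em type} of $A$
is $(|A^{(1)}|,\ldots,|A^{(d)}|)$, and its {\em size} is the sum of these numbers.
For $\alpha\in\N^d$ let
$$
M(\alpha)=\frac{(\alpha_1+\cdots+\alpha_d)!}{\alpha_1!\cdots\alpha_d!},
$$
and let $M(\alpha)=0$ if $\alpha$ has a negative entry.

\begin{definition}
We say that $A$ {\em overlaps} $B$ if $A^{(p)}\cap B^{(q)}\ne\emptyset$ for some
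$p<q$. A sequence $\cP=\{A_i\}_{1\le i\le m}$ of $d$-partitions is a {\em skew
Bollob\'as system} if $A_i$ overlaps $A_j$ for $i<j$, and a {\em Bollob\'as system}
if this holds for all $i\ne j$. Its {\em weight} is $w(\cP)=\sum_i1/M(\tau_i)$,
where $\tau_i$ is the type of $A_i$.
\end{definition}

Theorem \ref{main} extends to $d$-partitions (Theorem \ref{maind}). For skew systems
on $[n]$ the bound $w(\cP)\le\binom{n+d-1}{d-1}$ was proved in \cite{HF}, and for
Bollob\'as systems a bound independent of $n$ was conjectured there. The conjecture
was refuted by Fang, Wang and Feng \cite{FWF}, by Yue \cite{Y2}, and by Tian and Wu,
whose construction from Young's lattice is reported in \cite{Y2}. Our second main
result gives the exact bound for both kinds of systems and for the cases between
them. As in Bollob\'as' theorem, the ground set plays no role. Let $g_k(n,d)$ be the
sum of the $k$ largest coefficients (of all coefficients, if there are fewer than
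$k$) of the Gaussian polynomial
\begin{equation}\label{Gauss}
\prod_{j=1}^{d-1}\frac{1-q^{n+j}}{1-q^j}.
\end{equation}

\begin{thm}\label{main2}
Let $d\ge2$ and $k\ge1$. Let $\cP$ be a skew Bollob\'as system of $d$-partitions,
each of size at most $n$, on an arbitrary ground set. If $\cP$ is the union of $k$
Bollob\'as systems, then
$$
w(\cP)\le g_k(n,d).
$$
This is best possible for all $n$, $d$ and $k$.
\end{thm}

For large $k$ the last hypothesis is void and $g_k(n,d)=\binom{n+d-1}{d-1}$, so
Theorem \ref{HF} and its version for $d$-partitions are included. The case $d=2$,
$k=1$ is Bollob\'as' theorem. Further, $g_1(n,3)=\lfloor n/2\rfloor+1$ and
$g_1(n,4)\sim n^2/8$.

Two earlier results concern the case $k=1$. When the {\em whole ground set} has $n$
elements, Fang, Wang and Feng \cite{FWF} reduced the problem to partitions into
consecutive intervals and obtained the bound $\lfloor n/2\rfloor+1$ for $d=3$.
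Combined with Stanley's theorem quoted below, their reduction gives $g_1(n,d)$ for
such ground sets. It gives no bound in terms of the sizes of the members. The
argument of Yue \cite{Y2} does use only the sizes, and it yields $(n+3)/2$ for $d=3$
and $\frac1{d-1}\binom{n+d-2}{d-2}+O(n^{d-3})$ in general. For $d=4$ this is
$n^2/6+O(n)$.

Section 2 collects our tools. The results on pairs are proved in Section 3, and those
on $d$-partitions in Section 4, which ends with two open problems.

\section{Preliminaries}

For a subspace $U$ of a vector space $W$, let $\wedge U\in\Ext W$ be the exterior
product of a basis of $U$. It is determined up to a non-zero factor, and
$(\wedge U)\wedge(\wedge V)\ne0$ if and only if $U\cap V=\{0\}$. We put
$\Ext^\ell W=0$ for $\ell<0$. The next two statements are standard; see
\cite[Chapter 26]{FT}.

\begin{thm}[\cite{L}]\label{Lov}
Let $U_1,\ldots,U_m$ be $a$-dimensional and $V_1,\ldots,V_m$ be $b$-dimensional
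subspaces of a vector space. If $U_i\cap V_i=\{0\}$ for all $i$ and
$U_i\cap V_j\ne\{0\}$ for $i<j$, then $m\le\binom{a+b}a$.
\end{thm}

\begin{lemma}\label{gen}
Let $W$ be a finite-dimensional space over an infinite field and let
$0\le t\le\dim W$. Given finitely many subspaces $Z\le W$, there is a subspace $W_0$
of codimension $t$ with $\dim(Z\cap W_0)=\max\{\dim Z-t,0\}$ for each of them.
\end{lemma}

A word over $[d]$ has {\em type} $\alpha$ if each letter $p$ occurs in it $\alpha_p$
times. The following criterion is due to Carter and Gill \cite{CG}; we include its
proof.

\begin{lemma}\label{CG}
Let $\tau_1,\ldots,\tau_m\in\N^d$ satisfy $\sum_iM(\tau_j-\tau_i)\le M(\tau_j)$ for
every $j$. Then there is a prefix code over $[d]$ whose $i$-th word has type
$\tau_i$.
\end{lemma}

\begin{proof}
Number the types by non-decreasing size and choose the words one by one. Of the
$M(\tau_j)$ words of type $\tau_j$, at most
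$\sum_{i<j}M(\tau_j-\tau_i)\le M(\tau_j)-1$ begin with a word chosen earlier. Take
any other one as the $j$-th word.
\end{proof}

Let $L$ be the set of all $\alpha\in\N^d$ with $\alpha_1+\cdots+\alpha_d=n$, where
$\beta\le\alpha$ means that $\beta_1+\cdots+\beta_p\le\alpha_1+\cdots+\alpha_p$ for
all $p$. The partial sums identify $L$ with the lattice of Young diagrams in a
$(d-1)\times n$ box. The {\em rank} of $\alpha$ is $\sum_p(d-p)\alpha_p$, and the
rank generating function is (\ref{Gauss}). The element $\alpha$ covers $\beta$ if and
only if $\alpha=\beta+\varepsilon_p-\varepsilon_{p+1}$ for some $p$, where the
$\varepsilon_p$ are the unit vectors. A chain is {\em saturated} if each of its
elements except the first covers the preceding one.

Stanley \cite{S} proved that the largest union of $k$ antichains in $L$ has
$g_k(n,d)$ elements. Greene and Kleitman \cite{GK} proved that every finite poset has
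a partition into chains $\Gamma$ for which $\sum\min\{|\Gamma|,k\}$ equals the
largest size of a union of $k$ antichains. Together these give:

\begin{thm}\label{chains}
For every $k\ge1$ there is a partition of $L$ into chains $\Gamma$ with
$\sum_\Gamma\min\{|\Gamma|,k\}=g_k(n,d)$.
\end{thm}

Our last tool is a version, with coefficients in an auxiliary space $T$, of the local
growth inequality with which Huang and Wang \cite[Theorem 3.1]{HW} recently proved
Bollob\'as' inequality for subspaces. The induction is the same as theirs. Exterior
multiplication acts on the second factor of $T\otimes\Ext W$.

\begin{lemma}\label{growth}
Let $T$ and $W$ be finite-dimensional spaces over an infinite field, $\dim W=N$. For
$j$ in a finite set $J$, let $t_j\in T$, let $\lambda_j\in T^*$, and let
$U_j,V_j\le W$ have dimensions $a_j,b_j$. Put $u_j=\wedge U_j$, $v_j=\wedge V_j$, and
assume that
\begin{equation}\label{diag}
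\lambda_j(t_i)\,u_i\wedge v_j\ne0\quad\mbox{if and only if}\quad i=j .
\end{equation}
Define $\varphi_j:T\otimes\Ext W\to\Ext W$ by
$\varphi_j(t\otimes\omega)=\lambda_j(t)\,\omega\wedge v_j$. Let $\ell$ be an integer,
and let the subspaces $P\le T\otimes\Ext^{\ell-1}W$ and $Q\le T\otimes\Ext^\ell W$
satisfy
\begin{itemize}
\item[(a)] $P\wedge W\subseteq Q$;
\item[(b)] $t_j\otimes(u_j\wedge\Ext^{\ell-a_j}W)\subseteq Q$ for all $j$;
\item[(c)] $\varphi_j(P)\subseteq u_j\wedge v_j\wedge\Ext W$ for all $j$.
\end{itemize}
Then
\begin{equation}\label{gr}
\ell\dim Q-(N-\ell+1)\dim P\ \ge\ \sum_{j\in J}a_j\binom{N-a_j-b_j}{\ell-a_j}.
\end{equation}
\end{lemma}

\begin{proof}
We use induction on $N$. For $N=0$ both sides vanish, so let $N\ge1$. By
(\ref{diag}) we have $a_j+b_j\le N$ for all $j$.

We first remove the indices with $a_j+b_j=N$. Let $J_0$ consist of those among them
with $a_j=\ell$; the others contribute nothing to (\ref{gr}). Let $Q_0$ be the common
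kernel in $Q$ of the maps $\varphi_j$, $j\in J_0$. These maps send $Q$ into the
one-dimensional space $\Ext^NW$, so (b) and (\ref{diag}) give
$\dim Q_0=\dim Q-|J_0|$. For $j\in J_0$ the space $\varphi_j(P)$ lies in degree $N-1$,
and by (c) also in degree $N$. Thus it is zero, and $P\wedge W\subseteq Q_0$. By
(\ref{diag}), condition (b) holds with $Q_0$ for every $j$ with $a_j+b_j<N$.
Replacing $Q$ by $Q_0$ and keeping only these indices decreases both sides of
(\ref{gr}) by $\ell|J_0|$. Hence we may assume that $a_j+b_j<N$ for all $j$.

Choose $x\ne0$ outside all the subspaces $U_j+V_j$ and write
$W=W'\oplus\langle x\rangle$. Let $\pi$ denote the projection onto $W'$ and the maps
it induces. Note that $z\wedge x=\pi(z)\wedge x$ for all $z$. The subspaces
$\pi(U_j),\pi(V_j)$ have dimensions $a_j,b_j$, and (\ref{diag}) holds for
$\pi(u_i),\pi(v_j)$. Let $\varphi'_j$ be the corresponding maps. For $R\in\{P,Q\}$ put
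$$
R'=\pi(R),\qquad R''=\{z\in T\otimes\Ext W':\ z\wedge x\in R\}.
$$
Then $\dim R=\dim R'+\dim R''$, and $P'\subseteq Q''$ by (a).

Applying $\pi$ to (a), (b) and (c), we see that $(P',Q')$ satisfies these conditions
in $W'$. We claim that so does $(P'',Q'')$, with $\ell-1$ in place of $\ell$. For (a)
and (b) this follows on multiplying by $x$. For (c), let $z\in P''$. The element
$\varphi_j'(z)\wedge x=\pm\varphi_j(z\wedge x)$ is a multiple both of $x$ and of
$u_j\wedge v_j$. Expanding it in a basis of $W$ that contains $x$ and a basis of
$U_j+V_j$, we find that it has the form $u_j\wedge v_j\wedge\omega\wedge x$.
Multiplication by $x$ is injective on $\Ext W'$, so
$\varphi'_j(z)=\pi(u_j)\wedge\pi(v_j)\wedge\pi(\omega)$, as required.

The left hand side of (\ref{gr}) equals
\begin{align*}
\big[\ell\dim Q'-(N-\ell)\dim P'\big]
&+\big[(\ell-1)\dim Q''-(N-\ell+1)\dim P''\big]\\
&+\big[\dim Q''-\dim P'\big].
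\end{align*}
The last bracket is non-negative. The induction hypothesis applies to the first two,
and Pascal's identity gives (\ref{gr}).
\end{proof}

\section{The proofs of Theorem \ref{main} and Theorem \ref{spaces}}

The proof of Theorem \ref{HF} in \cite{HF} splits a pair into two by means of an
unused element. We split repeatedly, using new coordinates, and keep only the pairs
that arrive at one prescribed size.

\begin{proof}[Proof of Theorem \ref{spaces}]
Extending the field does not change the dimensions of the subspaces or of their
intersections, so we may assume that the field $\F$ is infinite. Apply Lemma
\ref{gen} to all the subspaces $U_i$, $V_i$ and $U_i\cap V_j$, and intersect
everything with $W_0$. This reduces the theorem to the case $t=0$.

Fix $a,b$ and add to the ambient space a direct summand $\F^{a+b}$ with basis
$z_1,\ldots,z_{a+b}$. For each $i$ with $a_i\le a$ and $b_i\le b$ put
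$r_i=a+b-a_i-b_i$, and for each $S\subseteq[r_i]$ with $|S|=a-a_i$ let
$$
U_{i,S}=U_i\oplus\langle z_s:s\in S\rangle,\qquad
V_{i,S}=V_i\oplus\langle z_s:s\in[r_i]\setminus S\rangle .
$$
These subspaces have dimensions $a$ and $b$, and they intersect trivially. If $i<j$,
then $U_{i,S}\cap V_{j,S'}\supseteq U_i\cap V_j\ne\{0\}$. If $S\ne S'$ belong to the
same $i$, then there is some $s\in S\setminus S'$, and $z_s\in U_{i,S}\cap V_{i,S'}$.
So Theorem \ref{Lov} applies to the new pairs, listed by non-decreasing $i$. Their
number is the left hand side of (\ref{K}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Theorem \ref{spaces}, applied to coordinate subspaces with $t=0$, shows that (i)
implies (ii). Trivially (ii) implies (iii). Lemma \ref{CG} with $d=2$ leads from
(iii) to (iv), and Example \ref{code} from (iv) to (i).
\end{proof}

\begin{remark}
Let $n\ge a_i+b_i$ for all $i$. Take $b=n-a$ in (\ref{K}), multiply by
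$x^a(1-x)^{n-a}$ and sum over $0\le a\le n$. By the binomial theorem the result is
(\ref{Tuza}). Integration over $[0,1]$ then gives (\ref{Yue}). In particular, equality
holds in (\ref{Yue}) if and only if it holds in (\ref{K}) whenever $a+b=n$.
\end{remark}

\begin{proof}[Proof of Corollary \ref{weights}]
By Theorem \ref{main} it is enough to maximize over prefix codes. Consider the codes
all of whose words begin with a given word $y$ of type $(r,s)$. Such a code either
consists of $y$ alone, or is the union of a code of words beginning with $y1$ and a
code of words beginning with $y2$. These two codes can be chosen independently. By
downward induction on $r+s$, the maximum over such codes is $F(r,s)$. Taking $y$ empty
proves the first assertion.

Now let $f(r,s)=1/\binom{r+s}r$ for $r\le a$, $s\le b$, and $f=0$ elsewhere. Along the
sides $r=a$ and $s=b$ of this rectangle $f$ is non-increasing, so $F=f$ there. For
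$r<a$ and $s<b$ we have
$$
f(r+1,s)+f(r,s+1)=\frac{r+s+2}{r+s+1}\,f(r,s)>f(r,s),
$$
so $F(r,s)=F(r+1,s)+F(r,s+1)$. Therefore $F(0,0)$ is the sum of the values of $f$ at
the ends of the lattice paths that start at $(0,0)$ and stop on first reaching one of
the two sides. For $j<b$, exactly $\binom{a-1+j}j$ paths stop at $(a,j)$, and together
they contribute $a/(a+j)$. The other side is symmetric, and (\ref{box}) follows.
\end{proof}

\section{Systems of $d$-partitions}

We may assume that all our sets consist of rational numbers. A $d$-partition is a
{\em full partition} of $S$ if the union of its parts is $S$. We say that $C$
{\em extends} $A$ if $A^{(p)}\subseteq C^{(p)}$ for all $p$. If $A$ has type $\tau$
and its parts lie in a set $S$ with $|S|=\alpha_1+\cdots+\alpha_d$, then exactly
$M(\alpha-\tau)$ full partitions of $S$ of type $\alpha$ extend $A$. The rank of a
$d$-partition is the rank of its type.

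\begin{lemma}\label{rank}
Let $A\ne B$ be full partitions of the same set. If the rank of $A$ is at least that
of $B$, then $A$ overlaps $B$.
\end{lemma}

\begin{proof}
Otherwise, for every element, the index of its part in $A$ is at least the index of
its part in $B$, and for some element it is larger. Then $A$ has smaller rank than $B$.
\end{proof}

We encode overlapping by a product of resultants; for set pairs, resultants were used
by Blokhuis \cite{Bl}. Let
$$
K(A,B)=\prod_{p<q}\ \prod_{x\in A^{(p)}}\ \prod_{y\in B^{(q)}}(y-x).
$$
Thus $K(A,B)=0$ if and only if $A$ overlaps $B$. For $A$ of type $\alpha$, regard
$K_A=K(A,\cdot)$ as a function on the set of all $d$-partitions of type $\alpha$ with
parts in $\Q$. Let $E_\alpha$ be the $\Q$-vector space spanned by these functions. If
$A_1,\ldots,A_m$ have type $\alpha$ and form a skew Bollob\'as system, then the matrix
$(K(A_i,A_j))$ is triangular with non-zero diagonal. Hence the functions $K_{A_i}$ are
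linearly independent.

The point of this encoding is that the one space $E_\alpha$ splits off an exterior
power for {\em each} pair of neighbouring parts. Fix $p\in[d-1]$. Let $\bar A$ be the
$(d-1)$-partition obtained from $A$ by uniting $A^{(p)}$ and $A^{(p+1)}$, and let
$\bar\alpha$ be its type. Put $N=\alpha_p+\alpha_{p+1}$, $W=\Q^N$ and
$\nu(x)=(1,x,\ldots,x^{N-1})$. The vectors $\nu(x)$ of any $N$ distinct numbers form a
basis of $W$. For $S=\{x_1,\ldots,x_s\}$ let
$$
\omega(S)=\frac{\nu(x_1)\wedge\cdots\wedge\nu(x_s)}{\prod_{i<j}(x_j-x_i)} .
$$
Identify $\Ext^NW$ with $\Q$ by the determinant. If $|S|+|S'|=N$, Vandermonde's formula
gives $\omega(S)\wedge\omega(S')=\prod_{x\in S,\,y\in S'}(y-x)$. Hence, for $A$ and $B$
of type $\alpha$,
\begin{equation}\label{fact}
K(A,B)=K(\bar A,\bar B)\cdot\omega(A^{(p)})\wedge\omega(B^{(p+1)}).
\end{equation}

\begin{lemma}\label{split}
We have $\dim E_\alpha=M(\alpha)$. For each $p\in[d-1]$ there is an isomorphism
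$E_{\bar\alpha}\otimes\Ext^{\alpha_p}W\to E_\alpha$ that takes
$K_{\bar A}\otimes\omega(A^{(p)})$ to $K_A$ for every $A$ of type $\alpha$.
\end{lemma}

\begin{proof}
We use induction on $d$. For $d=1$ we have $K=1$, and the dimension is $1$. For
$d\ge2$, send $f\otimes\xi$ to the function
$B\mapsto f(\bar B)\cdot\xi\wedge\omega(B^{(p+1)})$. By (\ref{fact}) this linear map
takes $K_{\bar A}\otimes\omega(A^{(p)})$ to $K_A$, so its image contains $E_\alpha$. Its
domain has dimension $M(\bar\alpha)\binom N{\alpha_p}=M(\alpha)$. On the other hand, the
full partitions of type $\alpha$ of a fixed set form a Bollob\'as system by Lemma
\ref{rank}, so $\dim E_\alpha\ge M(\alpha)$. Therefore the map is an isomorphism onto
$E_\alpha$.
\end{proof}

In particular, a skew system whose members all have type $\alpha$ has at most
$M(\alpha)$ members, as was first shown by Yue \cite{Y2}. We can now extend Theorem
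\ref{main}.

\begin{thm}\label{maind}
The vectors $\tau_1,\ldots,\tau_m\in\N^d$ are, in some order, the types of the members
of a skew Bollob\'as system of $d$-partitions if and only if
\begin{equation}\label{Kd}
\sum_{i=1}^mM(\alpha-\tau_i)\le M(\alpha)\qquad\mbox{for all }\alpha\in\N^d .
\end{equation}
\end{thm}

\begin{proof}
Let $\{A_i\}$ be a skew system with these types, and fix $\alpha$. Discard the members
with $M(\alpha-\tau_i)=0$. For every other $A_i$ choose a set $S_i$ with
$\alpha_1+\cdots+\alpha_d$ elements that contains its parts, and replace $A_i$ by the
$M(\alpha-\tau_i)$ full partitions of $S_i$ of type $\alpha$ that extend it. By Lemma
\ref{rank} the new system is again skew, so Lemma \ref{split} gives (\ref{Kd}).

Conversely, (\ref{Kd}) and Lemma \ref{CG} provide a prefix code over $[d]$. List it
lexicographically and let $A_i^{(p)}$ be the set of positions of the letter $p$ in the
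$i$-th word. As in Example \ref{code}, this is a skew Bollob\'as system.
\end{proof}

We turn to Theorem \ref{main2}. Let $\Gamma=\{\gamma^0<\gamma^1<\cdots<\gamma^s\}$ be a
saturated chain in $L$, where $s\ge0$ and
$\gamma^r=\gamma^{r-1}+\varepsilon_{p_r}-\varepsilon_{p_r+1}$. For a $d$-partition $A$
of type $\tau$ and size at most $n$, put
$$
h_\Gamma(A)=\frac{M(\gamma^0-\tau)}{M(\gamma^0)}
+\sum_{r=1}^s\frac{|A^{(p_r)}|}{\gamma^r_{p_r}}\cdot\frac{M(\gamma^r-\tau)}{M(\gamma^r)} .
$$
The next lemma concerns a single $d$-partition. It is proved by counting permutations,
as in \cite{FWF}.

\begin{lemma}\label{cover}
If a collection of saturated chains $\Gamma$ covers $L$, then
$\sum_\Gamma h_\Gamma(A)\ge1/M(\tau)$.
\end{lemma}

\begin{proof}
Only the type of $A$ matters, so assume that its parts lie in $[n]$. Order $[n]$
uniformly at random. For $\alpha\in L$, let $X(\alpha)$ be the full partition obtained
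by cutting this order into consecutive intervals of lengths $\alpha_1,\ldots,\alpha_d$.
It extends $A$ with probability $M(\alpha-\tau)/M(\alpha)$.

Let $r\ge1$. The partition $X(\gamma^{r-1})$ arises from $X(\gamma^r)$ by moving the
last element of the $p_r$-th interval to the next interval. Given $X(\gamma^r)$, this
element is uniformly distributed in the $p_r$-th part. If $X(\gamma^r)$ extends $A$ and
$X(\gamma^{r-1})$ does not, then it lies in $A^{(p_r)}$. Considering the first $r\ge0$
for which $X(\gamma^r)$ extends $A$, we see that such an $r$ exists with probability at
most $h_\Gamma(A)$.

With probability $1/M(\tau)$, all elements of $A^{(p)}$ precede all elements of
$A^{(q)}$ whenever $p<q$. In that case $X(\alpha)$ extends $A$ for some $\alpha\in L$,
and this $\alpha$ lies on one of the chains. The union bound finishes the proof.
\end{proof}

The following lemma is the main step.

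\begin{lemma}\label{key}
Let $A_1,\ldots,A_m$ be a Bollob\'as system of $d$-partitions of size at most $n$. Then
$\sum_ih_\Gamma(A_i)\le1$ for every saturated chain $\Gamma$ in $L$.
\end{lemma}

\begin{proof}
Let $\tau_i$ be the type of $A_i$, and choose an $n$-element set $S_i$ containing its
parts. Let $\cU_i$ be the family of full partitions $C$ of $S_i$ such that
$A_i^{(p)}\subseteq C^{(1)}\cup\cdots\cup C^{(p)}$ for all $p$, and let
$\cU=\bigcup_i\cU_i$. The family $\cU$ is closed under moving an element to a part of
smaller index. Moreover,
\begin{equation}\label{alt}
\mbox{for every $C\in\cU$ and every $i$, either $C$ overlaps $A_i$ or $C$ extends $A_i$.}
\end{equation}
Indeed, if $C\in\cU_j$ with $j\ne i$, then $C$ overlaps $A_i$ because $A_j$ does. If
$C\in\cU_i$ does not extend $A_i$, then some element of some $A_i^{(q)}$ lies in a part
$C^{(p)}$ with $p<q$.

For $\alpha\in L$ let $H_\alpha\le E_\alpha$ be spanned by the functions $K_C$ with
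$C\in\cU$ of type $\alpha$. Put $\rho(\alpha)=\dim H_\alpha/M(\alpha)$. By Lemma
\ref{split}, $\rho(\alpha)\le1$. The full partitions of $S_i$ of type $\alpha$ that
extend $A_i$, taken together for all $i$, form a Bollob\'as system inside $\cU$. Hence
\begin{equation}\label{start}
\rho(\alpha)\ge\sum_{i=1}^m\frac{M(\alpha-\tau_i)}{M(\alpha)} .
\end{equation}
We shall prove that, for $\alpha,\beta\in L$ with
$\alpha=\beta+\varepsilon_p-\varepsilon_{p+1}$,
\begin{equation}\label{step}
\rho(\alpha)-\rho(\beta)\ge
\sum_{i=1}^m\frac{|A_i^{(p)}|}{\alpha_p}\cdot\frac{M(\alpha-\tau_i)}{M(\alpha)} .
\end{equation}
Adding (\ref{start}) for $\gamma^0$ and (\ref{step}) for all steps of $\Gamma$ then
gives $\sum_ih_\Gamma(A_i)\le\rho(\gamma^s)\le1$.

Unite the parts $p$ and $p+1$. The types $\alpha$ and $\beta$ lead to the same $N$, the
same $W$ and the same space $T=E_{\bar\alpha}=E_{\bar\beta}$. Put $\ell=\alpha_p$. Lemma
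\ref{split} identifies $H_\beta$ and $H_\alpha$ with subspaces
$P\le T\otimes\Ext^{\ell-1}W$ and $Q\le T\otimes\Ext^\ell W$. They are spanned by the
tensors
$$
z_C=K_{\bar C}\otimes\omega(C^{(p)}),
$$
where $C\in\cU$ has type $\beta$ or $\alpha$, respectively.

Let $J$ be the set of pairs $(i,D)$, where $D$ is a full $(d-1)$-partition of $S_i$ of
type $\bar\alpha$ that extends $\bar A_i$. For $j=(i,D)$ let $t_j=K_D$, let $\lambda_j$
be evaluation at $D$, and let $U_j$ and $V_j$ be spanned by $\nu(A_i^{(p)})$ and
$\nu(A_i^{(p+1)})$. The disjoint sets $A_i^{(p)}$ and $A_i^{(p+1)}$ lie in the
$N$-element set $D^{(p)}$. Thus $a_j=|A_i^{(p)}|$, $b_j=|A_i^{(p+1)}|$, and we may take
$u_j=\omega(A_i^{(p)})$ and $v_j=\omega(A_i^{(p+1)})$. We check the hypotheses of Lemma
\ref{growth}.

\smallskip
{\em Condition (\ref{diag}).} For $(i,D)$ and $(i',D')$ the expression in question is
$$
K(D,D')\cdot\omega(A_i^{(p)})\wedge\omega(A_{i'}^{(p+1)}).
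$$
It is non-zero if $i=i'$ and $D=D'$. If $i=i'$ and $D\ne D'$, then $K(D,D')=0$ by Lemma
\ref{rank}. If $i\ne i'$, then $A_i^{(q)}$ meets $A_{i'}^{(q')}$ for some $q<q'$. When
$(q,q')=(p,p+1)$, the exterior product vanishes. In every other case $D$ overlaps $D'$,
so $K(D,D')=0$.

\smallskip
{\em Condition (a).} Let $C\in\cU$ have type $\beta$. The vectors $\nu(x)$ with
$x\in C^{(p)}\cup C^{(p+1)}$ form a basis of $W$. For $x\in C^{(p)}$ we have
$z_C\wedge\nu(x)=0$. For $x\in C^{(p+1)}$ this product is a multiple of $z_{C'}$, where
$C'$ arises from $C$ by moving $x$ to the $p$-th part. Since $C'\in\cU$ has type
$\alpha$, the product lies in $Q$.

\smallskip
{\em Condition (b).} Let $j=(i,D)$. As $\nu(D^{(p)})$ is a basis of $W$, the space
$u_j\wedge\Ext^{\ell-a_j}W$ is spanned by the elements $\omega(S)$ with
$A_i^{(p)}\subseteq S\subseteq D^{(p)}$ and $|S|=\ell$. Splitting $D^{(p)}$ into $S$ and
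$D^{(p)}\setminus S$ gives a partition $C\in\cU_i$ of type $\alpha$, and
$t_j\otimes\omega(S)=z_C\in Q$.

\smallskip
{\em Condition (c).} Let $j=(i,D)$ and let $C\in\cU$ have type $\beta$. Then
$$
\varphi_j(z_C)=K(\bar C,D)\cdot\omega(C^{(p)})\wedge\omega(A_i^{(p+1)}).
$$
If $C$ overlaps $A_i$, this vanishes, exactly as in the verification of (\ref{diag}).
Otherwise $A_i^{(p)}\subseteq C^{(p)}$ by (\ref{alt}), and so $\varphi_j(z_C)$ lies in
$u_j\wedge v_j\wedge\Ext W$.

\smallskip
Now apply Lemma \ref{growth}. For $j=(i,D)$, the number $\binom{N-a_j-b_j}{\ell-a_j}$
counts the extensions $C$ of $A_i$ of type $\alpha$ with $\bar C=D$. Its sum over $D$ is
therefore $M(\alpha-\tau_i)$, and (\ref{gr}) becomes
$$
\ell\dim H_\alpha-(N-\ell+1)\dim H_\beta\ \ge\ \sum_{i=1}^m|A_i^{(p)}|\,M(\alpha-\tau_i).
$$
Dividing by $\ell M(\alpha)=(N-\ell+1)M(\beta)$, we obtain (\ref{step}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
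Take the partition of $L$ given by Theorem \ref{chains}. Enlarge each chain with more
than $k$ elements to a saturated chain, and break each of the other chains into
one-element chains. Suppose that this gives $c_1$ chains of the first kind and $c_2$ of
the second. They are saturated, they cover $L$, and $kc_1+c_2=g_k(n,d)$.

For a chain of the first kind, Lemma \ref{key} applied to each of the $k$ Bollob\'as
systems gives $\sum_{A\in\cP}h_\Gamma(A)\le k$. For a one-element chain, (\ref{Kd})
gives $\sum_{A\in\cP}h_\Gamma(A)\le1$. By Lemma \ref{cover},
$$
w(\cP)\le\sum_\Gamma\sum_{A\in\cP}h_\Gamma(A)\le kc_1+c_2=g_k(n,d).
$$
The next example shows that equality is possible.
\end{proof}

\begin{example}
Choose the $k$ largest rank levels of $L$ (all levels, if there are fewer). Let $\cP$
consist of all full $d$-partitions of $[n]$ whose type lies in one of them, listed by
non-increasing rank. By Lemma \ref{rank}, $\cP$ is a skew Bollob\'as system, and the
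members of each rank form a Bollob\'as system. Every chosen type contributes $1$ to the
weight, so $w(\cP)=g_k(n,d)$.
\end{example}

We have not been able to decide the following two questions. For $d=2$ both have a
positive answer, by \cite{HW} and \cite{B} respectively.

\begin{problem}
Does the case $k=1$ of Theorem \ref{main2} hold for $d$-tuples of independent subspaces
of total dimension at most $n$?
\end{problem}

\begin{problem}
Let the members of a Bollob\'as system of $d$-partitions have types $\tau_i$ and sizes
$n_i$. Is it true that
$$
\sum_{i=1}^m\frac1{g_1(n_i,d)\,M(\tau_i)}\le1\,?
$$
\end{problem}

Theorem \ref{main2} settles the second question when all the $n_i$ are equal.

\end{document}
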